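# A short proof of Wahl's variable selection theorem for sparse additive models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wahl (2014) bounded the probability that selection by norms of projections misses a relevant variable in a high-dimensional additive model. We give a short, self-contained proof of a slightly stronger theorem. It uses two exponential moment bounds and one chain of triangle inequalities. In a separate section we prove Wahl's companion estimate for the empirical norm, replacing Dudley's and Talagrand's inequalities and the Rudelson–Vershynin entropy bound by Hoeffding's inequality and a union bound.

## 1. Setting and result

We observe $n$ independent copies $(Y^i,X^i)$ of
$$Y=f(X)+\varepsilon,\qquad f(X)=\sum_{j=1}^q f_j(X_j),$$
where $\varepsilon\sim N(0,\sigma^2)$ is independent of $X$. Write $\|\cdot\|$ for the norm of $L^2(\mathbb P^X)$, $\|g\|_n^2=n^{-1}\sum_i g(X^i)^2$ for the squared empirical norm, and $|\cdot|$ for the Euclidean norm.

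Let $H_q=L^2(\mathbb P^{X_q})$. For $j<q$, let $H_j$ consist of the centred functions in $L^2(\mathbb P^{X_j})$. Put $H_J=\sum_{j\in J}H_j$. We assume that $f_j\in H_j$ and that $J_0=\{j:f_j\ne0\}$ has size $s\le q^*\le q$, where $q^*$ is known. The case $s=0$ is trivial, so let $s\ge1$. Define
$$\kappa_l=\min_{J\subseteq J_0,\ |J|=l}\Big\|\sum_{j\in J}f_j\Big\|^2,\qquad \kappa=\min_{1\le l\le s}\kappa_l .$$

Let $\phi_1=1$, $\phi_{2k}(x)=\sqrt2\cos2\pi kx$ and $\phi_{2k+1}(x)=\sqrt2\sin2\pi kx$. Put
$$V_j=H_j\cap\operatorname{span}\{\phi_1(x_j),\dots,\phi_{m_j}(x_j)\},\qquad V_J=\sum_{j\in J}V_j,$$
and let $d_J=\dim V_J$ and $d_l=\max_{|J|\le l}d_J$. Let $\hat\Pi_J$ be the orthogonal projection of $\mathbb R^n$ onto $\{(g(X^i))_{i\le n}:g\in V_J\}$. With $\mathbf Y=(Y^i)_{i\le n}$, the estimator $\hat J_0$ is any maximizer of
$$|\hat\Pi_J\mathbf Y|^2-\sigma^2d_J\qquad\text{over }|J|\le q^*.\tag{1}$$

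The assumptions are those of [W].

**(A1)** There is $\rho\in[0,1)$ such that $\langle g,g'\rangle\le\rho\|g\|\|g'\|$ for all $g\in H_J$ and $g'\in H_{J'}$, whenever $J,J'$ are disjoint and of size at most $q^*$.

**(A2)** Each $X_j$ has a density on $[0,1]$ with values in $[c,1/c]$. Moreover $f_j=\sum_i\theta_{j,i}\phi_i$, with
$$\sum_{k\ge1}(2\pi k)^{2\alpha_j}(\theta_{j,2k}^2+\theta_{j,2k+1}^2)\le K_j^2,\qquad\alpha_j>1/2.$$

This gives $\sum_{i\ge2}i^{2\alpha_j}\theta_{j,i}^2\le K_j^2$. Hence there is a constant $c_{\alpha_j}$ such that, for all $m\geq 1$,
$$\sum_{i>m}\theta_{j,i}^2\le c_{\alpha_j}K_j^2m^{-2\alpha_j},\qquad\Big(\sum_{i>m}|\theta_{j,i}|\Big)^2\le c_{\alpha_j}K_j^2m^{1-2\alpha_j}.\tag{2}$$
Indeed, $c_\alpha=\max\{1,(2\alpha-1)^{-1}\}$ works by Cauchy–Schwarz. Fix any admissible $c_{\alpha_j}$ and let $C_j=(4+2c^{-2})c_{\alpha_j}$, which is the constant of [W, Appendix C].

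Let $\epsilon'\ge0$ satisfy $\|\sum_{j\in J}g_j\|^2\le(1+\epsilon')\sum_{j\in J}\|g_j\|^2$ for all $g_j\in H_j$ and $|J|\le q^*$. Fix $\delta\in(0,1)$.

**(A3)** For some $0<c'\le(1-\delta)/49$ and all $j$,
$$C_jK_j^2m_j^{-2\alpha_j}\le\frac{\beta^2}{q^*(1+\epsilon')},\qquad\text{where }\beta^2=c'(1-\rho^2)\kappa .$$

Wahl's condition on $c'\in(0,1)$ is
$$\tfrac23(1-\sqrt{c'})^2-8c'\frac{1+\delta}{(1-\delta)^2}\ge\tfrac12 .$$
It forces $\sqrt{c'}\le1-\sqrt3/2$ and $\sqrt{c'}\le(1-\delta)/\sqrt{48}$. Multiplying these gives $c'\le(1-\delta)/49$, so his condition implies ours.

Let $\mathcal E$ be the event that
$$(1-\delta)\|g\|^2\le\|g\|_n^2\le(1+\delta)\|g\|^2\quad\text{for all }g\in V_{J\cup J_0}\text{ and }|J|\le q^*.$$
Let $\mathcal E^-\supseteq\mathcal E$ be the event that all the lower inequalities hold.

**Theorem 1.** *Assume (A1)–(A3), and put $S_l=n(1-\rho^2)\kappa_l/\sigma^2$. Then*
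$$\mathbb P(J_0\not\subseteq\hat J_0)\le\mathbb P\big((\mathcal E^-)^c\big)+e^{-n/d_{q^*}}+\sum_{l=1}^s\sum_{m=0}^{q^*-s+l}\binom sl\binom{q-s}m\exp\Big(-\frac{(1-\delta)^2}{300}\cdot\frac{S_l^2}{d_{q^*-s+l}+S_l}\Big).$$
*If instead the $V_j\subseteq H_j$ are arbitrary finite-dimensional spaces with $f_j\in V_j$, then (A1) suffices and the term $e^{-n/d_{q^*}}$ can be dropped.*

### Previous work

Theorem 1 of Wahl [W] is this bound with $\mathcal E$ in place of $\mathcal E^-$, with $e^{-3n/(16d_{q^*})}$ as second term, with a factor $4$ in the sum, and with a constant $c_1(\delta)$ in the exponent. The parametric case is his Remark 2. Both therefore follow from the theorem above. I know of no proof other than his.

Best subset selection in exactly sparse linear models has been analysed many times; see for example [Wa, R, GZF]. The closest argument is that of Rahnama Rad [R], from whom I take the idea of applying a single Chernoff bound to a difference of projections. His bound compares subspaces of equal dimension, one of which contains the mean. It is nontrivial when the signal energy $S$ exceeds a multiple of the dimension $d$ in which the two models differ. Here the dimensions may be unequal, neither subspace need contain the mean, and the range $\sqrt d\ll S\ll d$ must be covered.

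### What is new

The contribution is the proof. It removes three parts of Wahl's argument.

1. **The decomposition of the criterion.** Wahl expands the criterion in signal, approximation error and noise. He estimates the cross terms, and then bounds two chi-square tails and two Gaussian tails (his Proposition 4, Lemmas 6–7 and Appendices G–H). We never expand it. The lemma below needs only that the mean is twice as far from the wrong model as from the right one.
2. **The empirical angles.** Wahl transfers (A1) to the empirical norm (his Lemma 5 and Proposition 3). We transfer just one distance, in the single line (7). This is also why the upper half of $\mathcal E$ is not needed.
3. **The population projections.** We truncate the Fourier series and recentre. No sup-norm estimate for $L^2(\mathbb P^X)$-projections is needed, and Markov's inequality replaces Bennett's.

Section 2 is the entire proof. It uses no result of [W].

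## 2. Proof of Theorem 1

**Lemma.** *Let $y\sim N(\mu,I_n)$, and let $P,Q$ be orthogonal projections with $\operatorname{rank}(P-Q)\le2d$. Suppose that $|\mu-P\mu|\ge2u$ and $|\mu-Q\mu|\le u$ for some $u>0$. Then*
$$\mathbb P\big(|Py|^2-\operatorname{tr}P\ge|Qy|^2-\operatorname{tr}Q\big)\le\exp\Big(-\frac{9u^4}{16(d+9u^2)}\Big).$$

*Proof.* For $\zeta\sim N(z,1)$ and $|w|\le1/4$, completing the square gives
$$\log\mathbb Ee^{w(\zeta^2-1)}=\frac{wz^2}{1-2w}-w-\tfrac12\log(1-2w)\le wz^2+4w^2z^2+2w^2 .$$
The symmetric matrix $A=P-Q$ has eigenvalues in $[-1,1]$, so $\operatorname{tr}A^2\le2d$. Apply the display to the coordinates of $y$ in an eigenbasis of $A$. By Markov's inequality, for $0\le t\le1/4$,
$$\log\mathbb P(y^TAy\ge\operatorname{tr}A)\le t\,\mu^TA\mu+4t^2|A\mu|^2+4t^2d.\tag{3}$$
Put $a=|\mu-P\mu|$, $b=|\mu-Q\mu|$ and $\Gamma=a^2-b^2\ge3u^2$. By Pythagoras, $\mu^TA\mu=-\Gamma$. Since $a\ge2b$, we have $|A\mu|^2\le(a+b)^2\le3\Gamma$.

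The right side of (3) is thus at most $-t\Gamma+4t^2(d+3\Gamma)$. At $t=\Gamma/(8(d+3\Gamma))$ this equals $-\Gamma^2/(16(d+3\Gamma))$, which is decreasing in $\Gamma$. Now use $\Gamma\ge3u^2$. ∎

We use (A1) in the following form. For $g,g'$ as in (A1),
$$\|g+g'\|^2\ge\|g\|^2-2\rho\|g\|\|g'\|+\|g'\|^2\ge(1-\rho^2)\|g\|^2.\tag{4}$$
In particular $\kappa>0$, and the sum defining $V_J$ is direct when $|J|\le q^*$.

**Step 1: $f$ is close to the right model.** For $j\in J_0$ put
$$t_j=\sum_{i>m_j}\theta_{j,i}\phi_i,\qquad r_j=t_j-\mathbb Et_j(X_j),\qquad v_j=f_j-r_j\in V_j .$$
We have $\|r_j\|^2\le\|t_j\|^2\le c^{-1}\sum_{i>m_j}\theta_{j,i}^2$ and $\|r_j\|_\infty^2\le2\|t_j\|_\infty^2+2\|t_j\|^2$. Since $|\phi_i|\le\sqrt2$ and $c\le1$, (2) and (A3) give
$$\|r_j\|^2\le\frac{\beta^2}{q^*(1+\epsilon')},\qquad\|r_j\|_\infty^2\le\frac{m_j\beta^2}{q^*}.$$
As $\|r_j\|^2<\kappa\le\|f_j\|^2$, we have $v_j\ne0$, and so $m_j\le\dim V_j+1\le2\dim V_j$. Summing over $J_0$ yields $f=v+r$ with $v\in V_{J_0}$ and
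$$\|r\|\le\beta,\qquad\|r\|_\infty^2\le s\sum_{j\in J_0}\|r_j\|_\infty^2\le2d_{q^*}\beta^2.\tag{5}$$

The independent variables $W_i=r(X^i)^2/(2d_{q^*}\beta^2)$ lie in $[0,1]$, so $\mathbb Ee^{W_i}\le1+2\mathbb EW_i\le e^{1/d_{q^*}}$. By Markov's inequality,
$$\mathbb P(\|r\|_n>2\beta)=\mathbb P\Big(\sum_iW_i>2n/d_{q^*}\Big)\le e^{-n/d_{q^*}}.\tag{6}$$
In the parametric case, skip this step and take $v=f$, $r=0$ and $\beta=0$.

From now on, condition on a design $X^1,\dots,X^n$ for which $\mathcal E^-$ holds and $\|r\|_n\le2\beta$.

**Step 2: $f$ is twice as far from each wrong model.** Let $|J|\le q^*$ and $l=|J_0\setminus J|\ge1$. Put
$$h=\tfrac17\sqrt{(1-\delta)(1-\rho^2)\kappa_l}\ \ge\beta .$$
For $g\in V_J$, the function $f-g$ is $\sum_{j\in J_0\setminus J}f_j$ plus an element of $H_J$. So (4) gives $\sqrt{1-\delta}\,\|f-g\|\ge7h$. Applying $\mathcal E^-$ to $v-g$ and using (5), we get
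$$\|f-g\|_n\ge\|v-g\|_n-\|r\|_n\ge\sqrt{1-\delta}\,\big(\|f-g\|-\|r\|\big)-\|r\|_n\ge7h-h-2h=4h.\tag{7}$$
On the other hand, $\|f-v\|_n\le2h$.

**Step 3: apply the Lemma.** Take $y=\mathbf Y/\sigma$, $P=\hat\Pi_J$, $Q=\hat\Pi_{J_0}$ and $u=2h\sqrt n/\sigma$. Step 2 gives the two distance hypotheses.

On $\mathcal E^-$, evaluation at the design is injective on $V_{J\cup J_0}$. Hence $\operatorname{tr}P=d_J$ and $\operatorname{tr}Q=d_{J_0}$. Subtracting $\hat\Pi_{J\cap J_0}$ from both $P$ and $Q$ shows that
$$\operatorname{rank}(P-Q)\le d_{J\setminus J_0}+d_{J_0\setminus J}\le2d_{q^*-s+l}.$$

Since $u^2=4(1-\delta)S_l/49$, we have $9u^2\le S_l$ and $9u^4/16\ge(1-\delta)^2S_l^2/300$. By the Lemma, the conditional probability that $J$ scores at least as well as $J_0$ in (1) is at most
$$\exp\Big(-\frac{(1-\delta)^2}{300}\cdot\frac{S_l^2}{d_{q^*-s+l}+S_l}\Big).$$

If $J_0\not\subseteq\hat J_0$, some such $J$ scores at least as well as $J_0$. There are $\binom sl\binom{q-s}m$ sets $J$ with $|J_0\setminus J|=l$ and $|J\setminus J_0|=m$, and necessarily $m\le q^*-s+l$. Sum over these sets, integrate over the design, and add $\mathbb P((\mathcal E^-)^c)$ and (6). This proves Theorem 1. ∎

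## 3. Complement: the probability of $\mathcal E$

This section is not needed for Theorem 1. Wahl completes his main result with a bound on $\mathbb P(\mathcal E^c)$ [W, Theorem 3]. He proves it by symmetrization, Dudley's inequality, the entropy estimate of Rudelson and Vershynin [RV], and Talagrand's inequality. None of these is necessary.

Let $\lambda$ be the largest number such that $\|\sum_{j\in J}g_j\|^2\ge\lambda\sum_{j\in J}\|g_j\|^2$ for all $g_j\in H_j$ and $|J|\le2q^*$. This is Wahl's $1-\epsilon_{2q^*}$. It is positive, because two applications of (4) give $\|\sum_{j\in J}g_j\|^2\ge(1-\rho^2)^2\|g_i\|^2$ for each $i\in J$. We may assume that some $V_j\neq0$. Put
$$M=\frac{4d_{2q^*}}{c\lambda},\qquad D=4\sum_{j=1}^q\dim V_j,\qquad L=\Big\lceil\log_2\frac{44M}\delta\Big\rceil,\qquad\tau=\frac{n\delta^2}{4096M}.$$

**Theorem 2.** *Assume (A1) and (A2). If $\tau\ge10L^3\log D$, then $\mathbb P(\mathcal E^c)\le e^{-\tau}$.*

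Wahl's Theorem 3 says that, for universal constants $C$ and $C'$,
$$n\delta^2\ge CM\log^4(d_q\vee n)\quad\Longrightarrow\quad\mathbb P(\mathcal E^c)\le3e^{-n\delta^2/(C'M)}.$$
Here, as in his proof, $d_q$ is the total number of basis functions, so $d_q=D/4$. For $n\ge2$ and large $C$, his hypothesis gives $M/\delta\le n$, and hence $L^3\log D=O(\log^4(d_q\vee n))$. So Theorem 2 implies his statement, the case $n=1$ being trivial.

I claim no new rate here; bounds with fewer logarithms for fixed $\delta$ are known [HR, BDJR]. Direct chaining with Maurey's random approximations is due to Bourgain [B] and Haviv and Regev [HR]. We average over the approximations, as in [SFBL], and use a self-normalized bound of the type in [BT].

*Proof.* Let $\mathbb P_n$ be the empirical measure of the design. Put $\nu=\mathbb P_n-\mathbb P^X$ and $\omega=\mathbb P_n+\mathbb P^X$. By homogeneity it suffices to show that $|\nu(g^2)|\le\delta/M$ for all $g\in V_J$ with $|J|\le2q^*$ and $\|g\|^2=1/M$.

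Let $\mathcal D$ consist of the functions $\pm\phi_i(x_j)/\sqrt2$ with $i\le m_j$ and $V_j\ne0$. There are at most $D$ of them, and they are bounded by $1$. Each $g$ as above has at most $2d_{2q^*}$ Fourier coefficients, whose squares sum to at most $1/(c\lambda M)$. Their absolute values therefore sum to at most $1/\sqrt2$, so $g\in\operatorname{conv}\mathcal D$.

**A union bound.** For all real $w$ we have $e^{w-w^2/2}\le1+w+w^2/2$. For $w\ge0$ this follows from $\log(1+w)\ge w-w^2/2$, and for $w\le0$ from $e^w\le1+w+w^2/2$. Take $w=\pm aF(X^i)$, where $F$ is bounded and $a>0$. Independence gives $\mathbb E\exp\{\pm na\,\nu(F)-na^2\omega(F^2)/2\}\le1$. Hence, with probability at least $1-2e^{-b}$,
$$|\nu(F)|\le\frac a2\,\omega(F^2)+\frac b{an}.\tag{8}$$

Given a sequence $z_1,z_2,\ldots$ in $\mathcal D$, define for $0\le k\le L$
$$N_k=5L4^k,\qquad G_k=\frac1{N_k}\sum_{i\le N_k}z_i,\qquad T_k=\big(|G_k|-2^{-k}\big)_+^2 .$$
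Then $T_0=0$ and $0\le T_k\le1$. For $k\ge1$ there are at most $D^{N_k}$ possible functions $F_k=T_k-T_{k-1}$. Apply (8) to all of them, with
$$\eta=\delta/512,\qquad a_k=\eta4^k(L^{-1}+2^{-k}),\qquad b_k=2N_k\log D+\tau .$$
The total failure probability is at most $2e^{-\tau}\sum_{k\ge1}D^{-N_k}\le e^{-\tau}$. Moreover,
$$\sum_{k=1}^L\frac{b_k}{a_kn}\le\frac{10L^3\log D+\tau}{\eta n}\le\frac\delta{4M}.$$
So with probability at least $1-e^{-\tau}$, every sequence $(z_i)$ satisfies
$$|\nu(T_L)|\le\sum_{k=1}^L\frac{a_k}2\,\omega(F_k^2)+\frac\delta{4M}.\tag{9}$$

**Averaging.** Fix a design for which (9) holds, and fix $g$. Draw the $z_i$ independently from a distribution on $\mathcal D$ with mean $g$, and write $\mathbb E_z$ for the expectation over this draw.

By Hoeffding's inequality, an average of $N$ independent $[-1,1]$-valued variables deviates from its mean by more than $t$ with probability at most $2e^{-Nt^2/2}$. So at each point, $|G_k-g|\le2^{-k}$ except with probability at most $2e^{-5L/2}\le2\cdot8^{-L}$. When $|G_k-g|\le2^{-k}$, we have
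$$|g|-2^{1-k}\le\sqrt{T_k}\le|g|,\qquad\text{and so}\qquad0\le g^2-T_k\le4\cdot2^{-k}|g| .$$
Using this at levels $k$ and $k-1$, we obtain the pointwise bounds
$$\mathbb E_zF_k^2\le4^{-k}\big(64g^2+4\cdot2^{-L}\big),\qquad\mathbb E_z|g^2-T_L|\le5\cdot2^{-L}.$$

Now take $\mathbb E_z$ in (9). Since $\sum_ka_k4^{-k}\le2\eta$ and $\omega$ has mass $2$,
$$|\nu(g^2)|\le64\eta\,\omega(g^2)+(8\eta+10)2^{-L}+\frac\delta{4M}\le\frac\delta8\,\omega(g^2)+\frac\delta{2M}.$$
Finally, $\omega(g^2)\le2/M+|\nu(g^2)|$. Therefore $\frac78|\nu(g^2)|\le\frac{3\delta}{4M}$, which gives $|\nu(g^2)|\le\delta/M$. ∎
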